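\documentclass[reqno,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathrm{D}}
\newcommand{\DA}{\mathrm{DA}}
\newcommand{\DAf}{\mathrm{DA}^{\flat}}
\newcommand{\Dad}{\widehat{\mathrm{D}}}
\newcommand{\tD}{\widetilde{\mathrm{D}}}
\newcommand{\Dctf}{\mathrm{D}_{\mathrm{ctf}}}
\newcommand{\indbl}{\mathrm{ind\text{-}dbl}}
\newcommand{\IHom}{\underline{\mathrm{Hom}}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
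\newcommand{\bx}{\boxtimes}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[The K\"unneth formula for cohomological motives]
{A short proof of the categorical K\"unneth formula\\ for cohomological motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the categorical K\"unneth formula of Richarz and Scholbach for ind-dualizable cohomological motives and adic sheaves. Both full faithfulness and essential surjectivity are deduced from one base change lemma, which is dual to smooth base change. Together with Drinfeld's lemma, the same argument yields the formula for cohomological Weil motives.
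\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A representation of a product of two finite groups can be resolved by exterior products of representations of the factors. A \emph{categorical K\"unneth formula} asserts something similar for sheaves on a product of varieties $X\times Y$. For local systems one may argue with representations of fundamental groups. For motives this is not possible, since no motivic t-structure is available. Richarz and Scholbach \cite{RS} nevertheless proved such a formula for \'etale motives modulo the kernel of the adic realization. The purpose of this note is to give a simpler proof of their theorem.

\subsection{The K\"unneth formula for cohomological motives}

Let $k$ be a field of finite Galois cohomological dimension. For a $k$-scheme $Z$ of finite type, let $\rho\colon\DA(Z)\to\Dad(Z)$ be the realization functor from integral \'etale motives to adic sheaves. The category of \emph{cohomological motives} is the Verdier quotient $\DAf(Z)=\DA(Z)/\ker\rho$. The superscript $\indbl$ indicates the full subcategory generated under colimits by the dualizable objects.

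\begin{theorem}[{\cite[Theorems 1.5 and 5.10]{RS}; Theorem~\ref{thm:main}}]\label{thm:intro}
Let $X$ and $Y$ be $k$-schemes of finite type, with $Y$ smooth. Suppose that $\Char k=0$ or that $Y$ is proper. Then the exterior product
\[
\DAf(X)^\indbl\otimes_{\DAf(k)}\DAf(Y)^\indbl\longrightarrow\DAf(X\times_kY)^\indbl
\]
is an equivalence. The same is true with $\Dad$ in place of $\DAf$.
\end{theorem}

As $Y$ is smooth, pullback along $\pr_X\colon X\times Y\to X$ has a left adjoint $\pr_{X\sharp}$. Base change and the projection formula for $\pr_{X\sharp}$ are built into the construction of motives. Once $\pr_{X\sharp}$ is known to preserve dualizable objects, these formulas can be dualized to formulas for $\pr_{X*}$ (Lemma~\ref{lem:bc}). We use this twice.
\begin{enumerate}
\item[(a)] Base change along $X\to\Spec k$ gives full faithfulness.
\item[(b)] Base change to a closed point $x\in X$ shows that every dualizable $P$ receives a map $M\bx N\to P$ which is split surjective on $x\times Y$. Passing to the cofiber and repeating, we get a sequence $P=P_0\to P_1\to\cdots$ of maps vanishing on $x\times Y$. Its colimit is zero because \'etale cohomological dimension is finite. So $P$ is built from exterior products.
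\end{enumerate}

\subsection{Relation to earlier work}

The proof in \cite{RS} sets up a six functor formalism for $\DAf$ and a theory of atomic objects. It obtains full faithfulness from the motivic K\"unneth formulas of Jin--Yang \cite{JY}. For essential surjectivity, it forms a two-sided bar construction over an endomorphism algebra and identifies its fiber at a regular rational point by absolute purity. It concludes with t-structures on ind-lisse pro-\'etale sheaves and Galois descent. In characteristic zero it also appeals to elementary fibrations and tame ramification.

None of this is needed for our proof of Theorem~\ref{thm:intro}, and no result of \cite{RS} is used. Apart from the standard properties of $f^*$, $f_*$ and $f_\sharp$ listed in Section~\ref{sec:prelim}, there are two inputs. One is the finiteness of \'etale cohomological dimension. The other is Grothendieck's K\"unneth formula for $\pi_1$, which also enters \cite{RS} in characteristic zero.

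Several ideas are borrowed. The plan of combining the dualizability of direct images with restriction to a fiber, and of testing both in the realization, is that of \cite{RS}. The map $M\bx N\to P$ is the evaluation map used there, which goes back to Gaitsgory--Kazhdan--Rozenblyum--Varshavsky \cite[A.5.7]{GKRV}. The sequence $(P_i)$ is an Adams resolution, and Lemma~\ref{lem:ghost} is a form of the ghost lemma of Kelly and Christensen \cite{Ke,Ch}. For Tannakian categories of vector bundles, a related criterion and resolutions by exterior products appear in work of Li--Tian \cite{LT}. Like \cite{RS}, we leave open the conjectural formula for $\DA$ itself.

\subsection{The case of Weil motives}

Over $k=\F_q$, the hypotheses on $Y$ can be exchanged for equivariance under the partial Frobenius maps. The notation in the next statement is recalled in Section~\ref{sec:weil}.

\begin{theorem}[{\cite[Theorem 1.7]{RS}; Theorem~\ref{thm:weil}}]
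For all $\F_q$-schemes $X$ and $Y$ of finite type, the exterior product
\[
\DAf(X^W)\otimes_{\DAf(\bar k)}\DAf(Y^W)\longrightarrow\DAf(X^W\times_{\bar k}Y^W)
\]
is an equivalence.
\end{theorem}

In \cite{RS} this is derived from the categorical K\"unneth formula for Weil sheaves of Hemo--Richarz--Scholbach \cite{HRS}. We deduce the dualizable case directly from Drinfeld's lemma on finite \'etale covers. The d\'evissage to that case follows \cite{HRS,RS}. The proof of Theorem~\ref{thm:intro} is complete at the end of Section~\ref{sec:main} and does not depend on this material.

\section{An abstract K\"unneth criterion}\label{sec:abstract}

This section contains the formal part of the proof. A functor is called \emph{continuous} if it preserves colimits.

\subsection{Setting}

Let $C$ be an $\infty$-category with finite products and final object $\star$. Let
\[
\D\colon C^{\mathrm{op}}\to\mathrm{CAlg}(\mathrm{Pr}^{\mathrm L}_{\mathrm{st}}),\qquad f\mapsto f^*,
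\]
be a functor to presentably symmetric monoidal stable $\infty$-categories, and write $f_*$ for the right adjoint of $f^*$. We fix $Y\in C$. For $X\in C$ we write $\pr_X\colon X\times Y\to X$ for the projection, and we put $p=\pr_\star\colon Y\to\star$. Given $g\colon X'\to X$, we abbreviate $(g\times\id_Y)^*$ to $g^*$. Structure maps to $\star$ are denoted by $a$. Thus $M\bx N=\pr_X^*M\otimes a^*N$ for $M\in\D(X)$ and $N\in\D(Y)$.

\begin{assumption}\label{ass}
The category $A:=\D(\star)$ is generated under colimits by dualizable objects. Every $\pr_X^*$ has a left adjoint $\pr_{X\sharp}$. For $g\colon X'\to X$, $R\in\D(X')$ and $P\in\D(X\times Y)$, the canonical map
\begin{equation}\label{eq:sharp}
\pr_{X'\sharp}(\pr_{X'}^*R\otimes g^*P)\longrightarrow R\otimes g^*\pr_{X\sharp}P
\end{equation}
is an isomorphism.
\end{assumption}

This assumption is in force for the rest of the section. Suppose that a continuous $A$-linear functor has a continuous right adjoint. Then the right adjoint is $A$-linear too, since the projection formula is automatic for dualizable objects of $A$ and extends to colimits. The adjunction therefore persists after tensoring over $A$ with any $A$-module.

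\begin{definition}
An object $X\in C$ is \emph{admissible} if $\pr_{X*}$ is continuous and $\pr_{X\sharp}$ preserves dualizable objects.
\end{definition}

\begin{lemma}\label{lem:bc}
Let $X$ be admissible and let $P\in\D(X\times Y)$ be dualizable. Then $\pr_{X*}P$ is dualizable. For all $g\colon X'\to X$ and $T\in\D(X')$, the canonical map
\[
T\otimes g^*\pr_{X*}P\longrightarrow\pr_{X'*}(\pr_{X'}^*T\otimes g^*P)
\]
is an isomorphism.
\end{lemma}

\begin{proof}
The object $H=\pr_{X\sharp}(P^\vee)$ is dualizable. Let $\epsilon\colon\pr_X^*H^\vee\to P$ be the dual of the unit $P^\vee\to\pr_X^*H$. For $R\in\D(X')$, duality and \eqref{eq:sharp} give
\begin{align*}
\Map(R,\,T\otimes g^*H^\vee)&=\Map(R\otimes g^*H,\,T)\\
&=\Map(\pr_{X'}^*R\otimes g^*P^\vee,\,\pr_{X'}^*T)\\
&=\Map(\pr_{X'}^*R,\,\pr_{X'}^*T\otimes g^*P).
\end{align*}
The composite applies $\pr_{X'}^*$ and then composes with $\id\otimes g^*\epsilon$. Hence the map $T\otimes g^*H^\vee\to\pr_{X'*}(\pr_{X'}^*T\otimes g^*P)$ adjoint to $\id\otimes g^*\epsilon$ is an isomorphism. The case $g=\id$, $T=1$ identifies $H^\vee$ with $\pr_{X*}P$ and $\epsilon$ with the counit. Both claims follow.
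\end{proof}

\subsection{Full faithfulness}

Consider the continuous symmetric monoidal functor
\begin{equation}\label{eq:F}
F\colon\D(X)^\indbl\otimes_A\D(Y)^\indbl\longrightarrow\D(X\times Y)^\indbl,\qquad M\otimes_AN\mapsto M\bx N.
\end{equation}
Its source is generated under colimits by the objects $M\otimes_AN$ with $M$ and $N$ dualizable, and these objects are dualizable.

\begin{proposition}\label{prop:ff}
If $X$ and $\star$ are admissible, then $F$ is fully faithful.
\end{proposition}

\begin{proof}
Tensor the adjunction $p^*\colon A\rightleftarrows\D(Y)^\indbl\colon p_*$ with $\D(X)^\indbl$. We get an adjunction $(u,v)$ of continuous functors with
\[
u(M)=M\otimes_A1,\qquad v(M\otimes_AN)=M\otimes a^*p_*N.
\]
Since $Fu=\pr_X^*$, the counit $uv\to\id$ induces a transformation $\beta\colon v\to\pr_{X*}F$ of continuous functors with values in $\D(X)$. On a generator it is the canonical map
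\[
M\otimes a^*p_*N\to\pr_{X*}(\pr_X^*M\otimes a^*N).
\]
This is an isomorphism by Lemma~\ref{lem:bc} for $a\colon X\to\star$. So $\beta$ is an isomorphism, and for every object $V$ the functor $F$ induces an equivalence
\[
\Map(1,V)=\Map(1,vV)=\Map(1,\pr_{X*}FV)=\Map(1,FV).
\]
Replacing $V$ by $U^\vee\otimes V$, we get $\Map(U,V)=\Map(FU,FV)$ for dualizable $U$. Both sides turn colimits in $U$ into limits, so this holds for all $U$.
\end{proof}

\subsection{Essential surjectivity}

\begin{theorem}\label{thm:criterion}
Let $X$ and $\star$ be admissible. Suppose that there is a map $g\colon S\to X$ with the following properties.
\begin{enumerate}
\item\label{it:retract} Every dualizable object of $\D(S\times Y)$ is a retract of $1_S\bx N$ for some dualizable $N\in\D(Y)$.
\item\label{it:vanish} If $P_0\to P_1\to\cdots$ is a sequence of dualizable objects of $\D(X\times Y)$ whose maps become zero under $g^*$, then $\colim P_i=0$.
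\end{enumerate}
Then the functor \eqref{eq:F} is an equivalence.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:ff}, $F$ is fully faithful, so its essential image is closed under colimits and extensions. It remains to see that the image contains each dualizable $P\in\D(X\times Y)$.

By \eqref{it:retract}, there are a dualizable $N$ and a split epimorphism $\phi\colon1_S\bx N\to g^*P$. Put
\[
Q=a^*N^\vee\otimes P,\qquad M=\pr_{X*}Q.
\]
The object $M$ is dualizable by Lemma~\ref{lem:bc}. The counit $\pr_X^*M\to Q$ transposes to a map $e\colon M\bx N\to P$. By the same lemma, $g^*$ carries this counit to the counit $\pr_S^*\pr_{S*}g^*Q\to g^*Q$. The transpose $\pr_S^*1\to g^*Q$ of $\phi$ factors through the latter, so $\phi$ factors through $g^*e$. Hence $g^*e$ is a split epimorphism. In other words, the map from $P$ to the dualizable object $P_1=\cofib(e)$ becomes zero under $g^*$.

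Iterating, we obtain a sequence $P=P_0\to P_1\to\cdots$ as in \eqref{it:vanish} in which each $\fib(P_i\to P_{i+1})$ is an exterior product of dualizable objects. Then $\fib(P\to P_i)$ is an iterated extension of such products, and so it lies in the image of $F$. Since $\colim P_i=0$, we have $P=\colim_i\fib(P\to P_i)$.
\end{proof}

\section{Preliminaries on cohomological motives}\label{sec:prelim}

From now on $k$ is a field of finite Galois cohomological dimension. Schemes are of finite type over $k$, and products are taken over $k$. The letter $n$ runs through the positive integers invertible in $k$, ordered by divisibility, and $\ell$ runs through the primes among them.

Let $\Dctf(Z,\Z/n)$ be the $\infty$-category of constructible \'etale complexes of finite Tor-dimension. By the rigidity theorem \cite[Th\'eor\`eme 4.1]{Ay}, it is the category of compact \'etale motives with coefficients in $\Z/n$. The category of adic sheaves of \cite[Definition 5.1]{RS} is thus
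\[
\Dad(Z)=\Ind\big(\lim_n\Dctf(Z,\Z/n)\big).
\]
We write its compact objects as $K=(K_n)_n$. The realization $\rho$ is the continuous functor sending a compact motive $M$ to $(M/n)_n$.

We use the following standard facts. See \cite[\S\S3, 6, 8]{Ay} and \cite[\S\S5--7]{CD}, as well as \cite[Theorem 2.4.9]{BD} for (F3) and \cite[Remark 6.3.27]{CD} for (F4). To say that a functor commutes with $\rho$ means that the canonical exchange map is invertible.
\begin{enumerate}
\item[(F1)] $\DA(Z)$ and $\Dad(Z)$ are compactly generated, presentably symmetric monoidal stable categories with compact unit. They are functorial under $f^*$, and $\rho$ is a symmetric monoidal natural transformation.
\item[(F2)] The functors $f_*$ are continuous. For smooth $f$, the functor $f^*$ has a left adjoint $f_\sharp$ satisfying base change and the projection formula. Both $f_*$ and $f_\sharp$ commute with $\rho$. On $\Dad$ they preserve compact objects and are computed separately for each $n$.
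\item[(F3)] $\DA(k)$ and $\Dad(k)$ are generated under colimits by dualizable objects.
\item[(F4)] An object $K\in\Dad(Z)$ is dualizable if and only if it is compact and each $K_n$ has locally constant cohomology sheaves. It suffices to check the latter for primes $n=\ell$, since $K_n$ is an iterated extension of the $K_\ell$ with $\ell\mid n$.
\end{enumerate}

Let $\rho^\flat\colon\DAf\to\Dad$ be the functor induced by $\rho$. We treat the two cases of Theorem~\ref{thm:intro} together, writing $r\colon\D\to\Dad$ for either $\rho^\flat$ or the identity of $\Dad$.

\begin{lemma}\label{lem:descend}
The assignment $Z\mapsto\D(Z)$ is a functor to $\mathrm{CAlg}(\mathrm{Pr}^{\mathrm L}_{\mathrm{st}})$. The transformation $r$ is continuous, symmetric monoidal and conservative. The assertions of \textup{(F2)} and \textup{(F3)} about $\DA$ and $\rho$ hold for $\D$ and $r$. If $h$ is a finite universal homeomorphism, then $h^*$ is an equivalence.
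\end{lemma}

\begin{proof}
The kernels of $\rho$ are localizing tensor ideals, and they are stable under $f^*$, $f_*$ and $f_\sharp$. By the universal property of the quotient, the tensor product and these continuous functors descend to $\DAf$. So do the adjunctions and isomorphisms between them. Every object of $\DAf(Z)$ comes from $\DA(Z)$, so $\rho^\flat$ is conservative and (F3) is inherited. Finally, the unit and counit of $(h^*,h_*)$ are invertible on torsion sheaves by the topological invariance of the \'etale site. They are then invertible on $\Dad$, and hence on $\D$ by conservativity.
\end{proof}

In particular, $\D$ satisfies Assumption~\ref{ass} for every smooth $Y$, and all the functors $\pr_{X*}$ are continuous.

\section{The K\"unneth formula for cohomological motives}\label{sec:main}

We keep the notation $r\colon\D\to\Dad$ and verify the hypotheses of Theorem~\ref{thm:criterion}.

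\subsection{Admissibility}

Call a locally constant constructible sheaf on $X\times Y$ \emph{split} if, for all connected components $X_0\subset X_{\bar k}$ and $Y_0\subset Y_{\bar k}$, its monodromy on $X_0\times_{\bar k}Y_0$ factors through $\pi_1(X_0)\times\pi_1(Y_0)$. Here $\bar k$ is an algebraic closure of $k$. Grothendieck's K\"unneth formula states that
\begin{equation}\label{eq:pi1}
\pi_1(X_0\times_{\bar k}Y_0)\xrightarrow{\ \cong\ }\pi_1(X_0)\times\pi_1(Y_0)
\end{equation}
if one factor is proper \cite[X, Corollaire 1.7]{SGA1} or if $\Char k=0$ \cite[XIII, Proposition 4.6]{SGA1}. In these cases every such sheaf is split.

\begin{proposition}\label{prop:dualizable}
Let $Y$ be smooth and let $P\in\D(X\times Y)$ be dualizable. Suppose that the cohomology sheaves of $r(P)_\ell$ are split for all $\ell$. Then $H=\pr_{X\sharp}P$ is dualizable.
\end{proposition}

\begin{proof}
\textit{The object $r(H)$ is dualizable:} By (F2), (F4) and truncation, it suffices to show that $\pr_{X\sharp}\mathcal F$ has locally constant cohomology sheaves for each split sheaf $\mathcal F$ of $\F_\ell$-vector spaces. By base change we may assume that $k=\bar k$ and that $X$ and $Y$ are connected. Let $g\colon X'\to X$ be the finite \'etale cover defined by the kernel of the action of $\pi_1(X)\times1$ on a stalk of $\mathcal F$. The monodromy of $g^*\mathcal F$ factors through $\pi_1(Y)$, so $g^*\mathcal F=a^*\mathcal G$ for a sheaf $\mathcal G$ on $Y$. By base change again, $g^*\pr_{X\sharp}\mathcal F=a^*p_\sharp\mathcal G$ is constant.

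\textit{The object $H$ is dualizable:} Pass to right adjoints in the projection formula $H\otimes-=\pr_{X\sharp}(P\otimes\pr_X^*-)$. This gives
\[
\IHom(H,-)=\pr_{X*}(P^\vee\otimes\pr_X^*-).
\]
Each functor on the right commutes with $r$. Therefore $r$ carries the canonical map $\IHom(H,1)\otimes H\to\IHom(H,H)$ to the corresponding map for $r(H)$, which is invertible by the first step. As $r$ is conservative, the map for $H$ is invertible. This means that $H$ is dualizable.
\end{proof}

\subsection{Maps that vanish on a fiber}

The bound in the next lemma does not depend on $n$, which allows us to pass to adic coefficients.

\begin{lemma}\label{lem:ghost}
Let $g\colon Z'\to Z$ be a map whose image meets every connected component of $Z$. Let $P_0\to P_1\to\cdots$ be a sequence of dualizable objects of $\D(Z)$ whose maps become zero under $g^*$. Put $d=2\dim Z+\operatorname{cd}(k)$. Then $r(P_i)\to r(P_{i+2d+2})$ is zero for all $i$, and $\colim P_i=0$.
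\end{lemma}

\begin{proof}
The second claim follows from the first, since $r$ is continuous and conservative. For the first we may take $i=0$. Put $K^j=r(P_0^\vee\otimes P_j)$. The map $K^j_n\to K^{j+1}_n$ is zero on cohomology sheaves, because these are locally constant and the map vanishes at a point of each component.

The \'etale cohomological dimension of $Z$ is at most $d$, by \cite[X, 4.3]{SGA4} and the Hochschild--Serre spectral sequence. So the hypercohomology spectral sequence gives each group $\mathrm H^m(Z,K^j_n)$ a functorial filtration with $d+1$ graded pieces, and our maps are zero on the graded pieces. Any composite of $d+1$ consecutive maps therefore induces zero on $\mathrm H^*(Z,K^j_n)$, for all $n$. By the Milnor sequence
\[
0\to{\lim_n}^1\,\mathrm H^{-1}(Z,K^j_n)\to\Hom(1,K^j)\to\lim_n\mathrm H^0(Z,K^j_n)\to0,
\]
any composite of $2d+2$ consecutive maps induces zero on $\Hom(1,K^j)=\Hom(rP_0,rP_j)$. Apply this to the identity of $r(P_0)$.
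\end{proof}

\subsection{The K\"unneth formula}

\begin{theorem}\label{thm:main}
Let $\D=\DAf$ or $\Dad$, and let $Y$ be smooth. If $\Char k=0$ or $Y$ is proper, then for every $X$ the exterior product
\[
\D(X)^\indbl\otimes_{\D(k)}\D(Y)^\indbl\longrightarrow\D(X\times Y)^\indbl
\]
is an equivalence.
\end{theorem}

\begin{proof}
Both $X$ and $\Spec k$ are admissible by \eqref{eq:pi1} and Proposition~\ref{prop:dualizable}. Choose a closed point in each connected component of $X$, and let $g\colon S\to X$ be the inclusion of their reduced union. We check the two conditions of Theorem~\ref{thm:criterion}.

\textit{Condition \eqref{it:retract}:} The scheme $S$ admits a finite universal homeomorphism to a finite \'etale $k$-scheme $S_0$. By Lemma~\ref{lem:descend} we may replace $S$ by $S_0$ in this condition. Let $\pi\colon S_0\times Y\to Y$ be the projection, and let $Q\in\D(S_0\times Y)$ be dualizable. As $S_0$ is smooth and proper, $N=\pi_\sharp Q$ is dualizable by Proposition~\ref{prop:dualizable}. Base change gives $\pi^*N=\pi_{1\sharp}\pi_2^*Q$, where $\pi_1,\pi_2\colon S_0\times S_0\times Y\to S_0\times Y$ are the projections. The diagonal is open and closed in $S_0\times S_0$, and it contributes a direct summand $Q$ to $\pi^*N$.

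\textit{Condition \eqref{it:vanish}:} The connected components of $(X\times Y)_{\bar k}$ are the products $X_0\times_{\bar k}Y_0$ of components, and $X_0$ surjects onto a component of $X$. So $S\times Y$ meets every component of $X\times Y$, and Lemma~\ref{lem:ghost} applies.
\end{proof}

\begin{remark}
For adic sheaves the proof is effective. With $d=2\dim(X\times Y)+\operatorname{cd}(k)$, the map $P\to P_{2d+2}$ in the proof of Theorem~\ref{thm:criterion} is zero. So every dualizable $P\in\Dad(X\times Y)$ is a retract of an iterated extension of $2d+2$ exterior products of dualizable objects.
\end{remark}

\section{The K\"unneth formula for Weil objects}\label{sec:weil}

In this section $k=\F_q$, and $\D=\DAf$ is considered on $\bar k$-schemes of finite type, so that $A=\DAf(\bar k)$. Products of objects over $\bar k$ are taken over $\bar k$.

\subsection{Weil objects}

We recall the definitions of \cite[\S7.1]{RS}. Let $\tD$ be the extension of $\D$ to prestacks that turns colimits into limits. For a $k$-scheme $X$, put $\ol X=X_{\bar k}$ and $\varphi_X=\mathrm{Frob}_X\times\id_{\bar k}$, and let $X^W$ be the coequalizer of $\varphi_X$ and $\id_{\ol X}$ in prestacks. An object $M\in\tD(X^W)$ is then an object $\ol M\in\D(\ol X)$ with an isomorphism $\varphi_X^*\ol M\cong\ol M$. An object $P\in\tD(X^W\times Y^W)$ is an object $\ol P\in\D(\ol X\times\ol Y)$ with two commuting isomorphisms of this kind. The functors $M\mapsto\ol M$ and $P\mapsto\ol P$ are continuous and conservative, and they detect dualizability. The functors $\varphi_X^*$ and $\varphi_Y^*$ are equivalences by Lemma~\ref{lem:descend}.

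For an object $M$ of an $A$-module, let $h_M$ be the right adjoint of the functor $-\otimes M$ defined on $A$. One calls $M$ \emph{atomic} if $h_M$ is continuous, in which case it is also $A$-linear. The full subcategories $\D(X^W)\subset\tD(X^W)$ and $\D(X^W\times Y^W)\subset\tD(X^W\times Y^W)$ are generated under colimits by the objects whose underlying object is atomic. They are $A$-submodules by (F3).

\subsection{The dualizable case}

\begin{proposition}\label{prop:weil-dbl}
If $Y$ is smooth, then the exterior product
\[
\tD(X^W)^\indbl\otimes_A\tD(Y^W)^\indbl\longrightarrow\tD(X^W\times Y^W)^\indbl
\]
is an equivalence.
\end{proposition}

\begin{proof}
We apply Theorem~\ref{thm:criterion} to $\tD$ and the prestacks $X^W$ and $Y^W$.

\textit{Assumption~\ref{ass}:} Let $T$ be a $\bar k$-scheme and let $\ol\pr\colon T\times\ol Y\to T$ be the projection. Mapping spaces in $\tD(T\times Y^W)$ are equalizers. So the two adjoints of pullback along $T\times Y^W\to T$ are
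\begin{equation}\label{eq:weil-adjoints}
\pr_{T\sharp}P=\cofib\big(\varphi_Y-1\mid\ol\pr_\sharp\ol P\big),\qquad
\pr_{T*}P=\fib\big(\varphi_Y-1\mid\ol\pr_*\ol P\big).
\end{equation}
The functors $\pr_{T\sharp}$ inherit \eqref{eq:sharp} from $\ol\pr_\sharp$. Since they commute with base change, they pass to the limit over all schemes mapping to a given prestack \cite[Corollary 4.7.4.18]{HA}. This gives the required left adjoints for all prestacks, and \eqref{eq:sharp} can be checked on schemes.

\textit{Admissibility:} As $\varphi_X^*$ is an equivalence, both adjoints for $X^W$ are given on underlying objects by \eqref{eq:weil-adjoints} with $T=\ol X$. In particular $\pr_{X^W*}$ is continuous.

Now let $P$ be dualizable and let $\mathcal F$ be a cohomology sheaf of $r(\ol P)_\ell$. It is locally constant with finite stalks and carries two commuting partial Frobenius structures. Their composite is a Weil descent datum, which is effective because the stalks are finite. Thus $\mathcal F$ comes from a finite \'etale cover of $X\times_kY$ with partial Frobenius structure. Drinfeld's lemma says that, for connected $X$ and $Y$, such covers correspond to finite continuous $\pi_1(X)\times\pi_1(Y)$-sets; see \cite[Theorem 8.1.4]{Lau} or \cite[Theorem 4.2.12]{Ked}. Applying it to each pair of components, we see that $\mathcal F$ is split. By Proposition~\ref{prop:dualizable} and \eqref{eq:weil-adjoints}, $X^W$ is admissible. So is $\Spec\bar k$, for which the splitting condition is vacuous.

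\textit{Conditions \eqref{it:retract} and \eqref{it:vanish}:} Let $S\subset\ol X$ be a finite set of closed points meeting every component, and let $g\colon S\to X^W$ be the induced map. An object of $\tD(S\times Y^W)$ is a family $(Q_s)_{s\in S}$ in $\tD(Y^W)$, and it is a retract of $1_S\bx\bigoplus_sQ_s$. This gives \eqref{it:retract}. Condition \eqref{it:vanish} is Lemma~\ref{lem:ghost} applied to the underlying objects.
\end{proof}

\subsection{D\'evissage}

The localization sequences for $\DA$ involve only the functors in (F2), so they descend to $\D$ as in Lemma~\ref{lem:descend}. An immersion $\iota$ thus has adjunctions $(\iota^*,\iota_*)$ and $(\iota_!,\iota^!)$ of continuous functors commuting with $r$, and $\iota_!$ is compatible with exterior products. For immersions of $k$-schemes, these functors and sequences lift to Weil objects. Call $M\in\D(Z)$ \emph{constructible} if it is dualizable on the strata of a finite stratification. Compact \'etale motives are constructible in this sense \cite[Theorem 6.3.26]{CD}.

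\begin{lemma}\label{lem:atomic}
An object $M\in\D(Z)$ is atomic if and only if it is constructible. In this case $r(M)$ is compact and $h_M$ commutes with $r$.
\end{lemma}

\begin{proof}
A constructible object is an iterated extension of objects $M=\iota_!M_0$ with $M_0$ dualizable. For these, $r(M)$ is compact, and $h_M=a_*(M_0^\vee\otimes\iota^!-)$ is continuous and commutes with $r$.

Conversely, let $M$ be atomic. Its restrictions are atomic because $h_{\iota^*M}=h_M\iota_*$. By Noetherian induction, it is enough to show that $M$ is dualizable on a nonempty open subset. Write $M$ as a filtered colimit of images $M_i$ of compact motives. We have $rh_M(M)=\colim rh_M(M_i)$, and the unit of $\Dad(\bar k)$ is compact. So the map $1\to rh_M(M)$ given by $\id_M$ lifts to a map $s\colon1\to rh_M(M_i)$ for some $i$. For $M'\in\D(Z)$ consider the canonical map
\[
\delta_{M'}\colon\IHom(M',1)\otimes M\to\IHom(M',M).
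\]
The map $M_i\to M$ induces a morphism of arrows $r(\delta_M)\to r(\delta_{M_i})$. It has a retraction, obtained by inserting $s$ into the realization of the composition maps $a^*h_M(M_i)\otimes\IHom(M_i,T)\to\IHom(M,T)$ for $T=1$ and $T=M$.

Choose a nonempty open $U$ on which $M_i$ is dualizable. Restriction to $U$ commutes with $\IHom$, so $\delta_{M_i}|_U$ is invertible. Then the retract $r(\delta_M)|_U$ is invertible, hence so is $\delta_M|_U$. Thus $M|_U$ is dualizable.
\end{proof}

The following lemma is well known; compare \cite[Proposition 4.8]{HRS}. We include the short argument.

\begin{lemma}\label{lem:box}
Let $X$ and $Y$ be integral affine $k$-schemes. Let $Z\subsetneq\ol X\times\ol Y$ be a closed subset that $\varphi_X$ and $\varphi_Y$ map into itself. Then $Z$ is disjoint from $\ol U\times\ol V$ for some nonempty open subsets $U\subset X$ and $V\subset Y$.
\end{lemma}

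\begin{proof}
Choose a finite-dimensional $k$-subspace $E\subset\mathcal O(X)$ such that $Z$ is cut out by elements of $E\otimes_k\mathcal O(\ol Y)$. For $y\in Y(\bar k)$, the fiber $Z_y\subset X(\bar k)$ is stable under Frobenius, hence under the Galois group. The subspace of $E\otimes_k\bar k$ vanishing on $Z_y$ is therefore defined over $k$, and its zero locus is $Z_y$. As $E$ is a finite set, only finitely many subsets $Z_y$ occur, and each is defined over $k$. Let $U$ be the complement of those that differ from $X(\bar k)$. It is nonempty because $X$ is irreducible.

The image in $\ol Y$ of the complement of $Z$ is open and nonempty, and its closed points are the $y$ with $Z_y\ne X(\bar k)$. The complement of this image is stable under Frobenius. So the image is $\ol V$ for an open $V\subset Y$, and $\ol U\times\ol V$ misses $Z$.
\end{proof}

\subsection{The K\"unneth formula}

\begin{theorem}\label{thm:weil}
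For all $k$-schemes $X$ and $Y$ of finite type, the exterior product
\[
F\colon\DAf(X^W)\otimes_A\DAf(Y^W)\longrightarrow\DAf(X^W\times Y^W)
\]
is an equivalence.
\end{theorem}

\begin{proof}
Call a Weil object constructible if its underlying object is. By Lemma~\ref{lem:atomic}, such objects generate the three categories. They are stable under $\bx$, $\iota^*$ and $\iota_!$.

\textit{Full faithfulness:} For constructible $M$, the functor $h_M$ is obtained from $h_{\ol M}$ by taking Frobenius invariants. This is a finite limit, so $h_M$ is continuous. For constructible $M\in\D(X^W)$ and $N\in\D(Y^W)$, tensoring the two adjunctions gives $h_{M\otimes_AN}=h_M\otimes_Ah_N$. As the objects $M\otimes_AN$ generate, it suffices to show that the transformation $h_{M\otimes_AN}\to h_{M\bx N}F$ of continuous functors is invertible. On generators it reads
\[
h_M(M')\otimes h_N(N')\longrightarrow h_{M\bx N}(M'\bx N'),
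\]
with $M'$ and $N'$ constructible. This map arises from the same map for the underlying objects by taking invariants under both Frobenii. By Lemma~\ref{lem:atomic}, the latter map can be tested after applying $r$ and reducing modulo $n$. It then becomes the classical K\"unneth isomorphism
\[
\RHom(K,K')\otimes_{\Z/n}\RHom(L,L')\cong\RHom(K\bx L,K'\bx L')
\]
for $K,K'\in\Dctf(\ol X,\Z/n)$ and $L,L'\in\Dctf(\ol Y,\Z/n)$ \cite[III, 1.6.4 and 2.3]{SGA5}.

\textit{Essential surjectivity:} Let $P$ be constructible. We use induction on $\dim X+\dim Y$. The essential images of $F$ are closed under extensions, and under $(\iota\times\iota')_!$ for immersions $\iota$ and $\iota'$. By localization we may therefore assume that $X$ and $Y$ are integral and affine.

Dualizability is Zariski local, so there is a largest open subset of $\ol X\times\ol Y$ on which $\ol P$ is dualizable. It is nonempty, and its complement is stable under $\varphi_X$ and $\varphi_Y$. By Lemma~\ref{lem:box} it contains a nonempty product $\ol U\times\ol V$. After shrinking, $V$ is smooth. The restriction of $P$ to $U^W\times V^W$ lies in the essential image by Proposition~\ref{prop:weil-dbl}. Its restrictions to $(X\setminus U)^W\times Y^W$ and $U^W\times(Y\setminus V)^W$ do so by induction. Localization finishes the proof.
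\end{proof}

\end{document}
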